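\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Murphy's Law in the Monster Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We subdivide the coarse strata of the monster tower according to the levels at which moduli occur. Over a base of any dimension $m\ge2$, the resulting strata realize every affine variety defined over $\QQ$, up to free parameters. In particular, moduli spaces of Goursat germs take on every stable birational type defined over $\QQ$.
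\end{abstract}

\maketitle

The points of the monster (or Semple) tower record the curvilinear data of curves on a smooth base. They are also the local models for Goursat distributions and special multi-flags. Castro, Colley, Kennedy, and Shanbrom \cite{CCKS} divided each space of the tower into smooth strata, labeled by code words, whose closures are transverse intersections. They observed that the orbits of the symmetry group should give a finer stratification, and they raised the problem of understanding where and why moduli occur.

We show that this problem contains the problem of solving arbitrary polynomial equations. Fix a code word, and prescribe how many moduli are to appear at each level. The points that meet these requirements form a \emph{fine stratum}. We prove that, up to free parameters, a fine stratum can be any affine variety defined over $\QQ$. This happens over every base of dimension at least two, and so already for Goursat distributions. The reason is that the orbit dimensions of suitable points record which entries vanish in the Pad\'e table of a power series, and these vanishing patterns turn out to be universal.

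Section \ref{basics} recalls the tower and reviews earlier work. Section \ref{fine} defines the fine strata and states the main Theorem \ref{main}. In Section \ref{curves} we compute orbit dimensions by means of curves, and in Section \ref{pade} we prove the universality of Pad\'e tables. The main theorem is proved in Section \ref{goursat} for a base of dimension two, and in Section \ref{higher} for all other bases. Section \ref{moduli} draws consequences for the moduli of Goursat germs.

%%%%%%%%%%%%
\section{The monster tower} \label{basics}

Our questions are local, so we take the base to be $M=\CC^m$, with $m\ge2$. Put $M(0)=M$ and $\Delta_0=TM$. The space $M(k+1)$ is the projectivization of the rank $m$ bundle $\Delta_k$. At a point $P$ of $M(k+1)$, the \emph{focal bundle} $\Delta_{k+1}$ consists of the tangent vectors that project into the line represented by $P$. A curve in $M$ lifts to every level by repeatedly taking its tangent direction.

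We use the charts of \cite[Section 5]{CCKS}. Each has $m$ \emph{active coordinates}, whose differentials form a basis of $\Delta_k^\vee$. To go up one step, one \emph{retains} one of them and replaces each of the others by its derivative with respect to the retained one.

The \emph{code word} of a point records which of the loci $I_j[n]$ contain it. Here $I_j[0]$ is the divisor at infinity in $M(j)$, and $I_j[n]$ is its $n$th prolongation. The $i$th letter has $j$ as a subscript when the point lies on $I_j[i-j]$, and it is $R$ when there are no subscripts. Suppose that the coordinate retained at step $j-1$ is replaced at each of the steps $j,\dots,j+n$. Then $I_j[n]$ is defined by the vanishing of its $n+1$ successive replacements. The locus misses all other charts.

By a \emph{symmetry} we mean a local biholomorphism of $M$ if $m\ge3$, and a local contact transformation of $M(1)$ if $m=2$. Symmetries lift to the tower, and the lifts are exactly the local symmetries of the focal bundles. Classifying their orbits amounts to classifying germs of Goursat distributions when $m=2$ \cite{MZ1}, and germs of special multi-flags when $m\geq3$ \cite{SY}. Contact transformations do not preserve $I_2[0]$, so for $m=2$ we follow the usual practice and erase the subscript $2$ from all code words. Then symmetries preserve code words.

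The \emph{starting level} is $M$ if $m\ge3$, and $M(1)$ if $m=2$. Symmetries act transitively on it. Those fixing its origin act on each fiber over the origin through a linear algebraic group of jets. Hence orbit dimension is lower semicontinuous, and we have the following principle.
\begin{equation}\label{principle}
\parbox{0.8\textwidth}{If $P'$ lies in the closure of the orbit of $P$, and the two orbits have the same dimension, then they coincide.}
\end{equation}

Much of what is known about the orbits concerns low levels or mild singularities. For $m=2$, Montgomery and Zhitomirskii \cite{MZ2} reduced the classification to that of jets of Legendrian curves; the first modulus appears at level $8$. For $m=3$ the classification is finite through level $4$ \cite{MP1}, and Mormul \cite{Mor} showed that moduli appear at level $5$. There are also results on generic curves, going back to the work of Zariski \cite{Zar} and Delorme \cite{Del} on plane branches. The closest to our setting is that of Ara\'ujo and Neto \cite{AN}. They showed that the generic component of the moduli space of Legendrian curves with one Puiseux pair is open in a weighted projective space. Our examples for $m=2$ are non-generic curves of this same kind.

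Several of our tools are borrowed. Reading off moduli from orders of vanishing along a curve is the method of \cite{Zar, Del, AN}, and the use of infinitesimal symmetries of the tower is standard; see for example \cite{MP2}. Lemma \ref{blocks} is the classical block structure of the Pad\'e table \cite{Gragg}. Lemma \ref{bilinear} is an easy variant of the construction of von Staudt that underlies Mn\"ev's universality theorem \cite{Mnev, Laf}. The term ``Murphy's law'' is used as in Vakil \cite{Vakil}, but for reduced varieties over $\QQ$.

%%%%%%%%%%%%
\section{Fine strata} \label{fine}

For $P\in M(k)$ and $1\le i\le k$, let $d_i(P)$ be the dimension of the orbit of the image of $P$ in $M(i)$. The \emph{jump} $d_i-d_{i-1}$ is the dimension of the orbit of this image under the isotropy group of the point just below it. If the $i$th letter of the code word is $R$, then the stratum gains $m-1$ dimensions at level $i$. The number of moduli that appear there is $m-1$ minus the jump.

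\begin{definition}
A \emph{fine stratum} of $M(k)$ is a nonempty set consisting of all points with a given code word and given values of $d_1,\dots,d_k$.
\end{definition}

Each $M(k)$ has finitely many fine strata. They are locally closed, and we give them their reduced structure. Any refinement of the coarse stratification that is compatible with the projections, and has constant orbit dimension along its strata, is also a refinement of this one.

By a \emph{variety} we mean a nonempty reduced scheme of finite type, possibly reducible. Points are complex points unless we say otherwise.

\begin{definition}
Let $X$ be an affine variety defined over $\QQ$. A \emph{model} of $X$ is a variety isomorphic over $\QQ$ to a Zariski open subset of some $X\times\AAA^r$ that projects onto $X$.
\end{definition}

The product of a model with an affine space or a split torus is again a model. So is an open subset, defined over $\QQ$, that meets every fiber over $X$; such a subset is dense.

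\begin{theorem}\label{main}
Let $m\ge2$, and let $X$ be an affine variety defined over $\QQ$. Then there are a fine stratum $\Sigma$ and a point $Q$ at a lower level of the tower with the following properties. The image of $\Sigma$ at that level is the orbit of $Q$, and the part of $\Sigma$ lying over $Q$ is a model of $X$.
\end{theorem}

Since $\Sigma$ is invariant, it is a locally trivial fiber bundle over the orbit of $Q$, which is a connected manifold. Thus for each $m\geq 2$ the fine strata obey Murphy's law: every singularity of a variety defined over $\QQ$ occurs on one of them, up to a smooth factor.

\begin{example}
Taking $X$ to be finite, we obtain fine strata with any number of connected components. Taking $X$ to be a plane together with a line that crosses it, we obtain a connected fine stratum that is not equidimensional.
\end{example}

The levels produced by our proof are very high, and we make no attempt to minimize them. For $m=2$ the theorem concerns the full symmetry group. We make no claim about the smaller group of biholomorphisms of the plane.

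%%%%%%%%%%%%
\section{Normal curves} \label{curves}

If $m\ge3$, call the coordinates on the starting level $x,y,z_3,\dots,z_m$. If $m=2$, call them $x,y,z$, where $y=dz/dx$. In that case only $x$ and $y$ are active, there are no $z_j$, and along a curve we always take $z=\int_0 y\,dx$. In this section steps are counted from the starting level.

Fix coprime integers $\alpha<\beta<2\alpha$. A \emph{normal curve} is a curve $\gamma$ with $x=t^\alpha$ and
\begin{equation}\label{normal}
(xy,\;tz_3,\;\dots,\;tz_m)=t^{\alpha+\beta}\Bigl((1,0,\dots,0)+\sum_{\ell\ge1}c_\ell t^\ell\Bigr),
\qquad c_\ell\in\CC^{m-1}.
\end{equation}
Thus $y$ has order $\beta$, and each $z_j$ has order at least $\alpha+\beta$. We write $D=t\,d/dt$, and a prime denotes $d/dx$.

\begin{lemma}\label{coordinates}
The lifts of all normal curves pass through one point $Q_0$, at a certain level $k_0$. For every $\ell\ge0$, the lift to level $k_0+\ell$ defines an isomorphism from the affine space of all $(c_1,\dots,c_\ell)$ onto the set of points above $Q_0$ whose remaining letters are all $R$.
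\end{lemma}

\begin{proof}
Suppose that along a curve the active coordinates $\xi,\eta,\zeta_j$ have orders $a$, $b$, and at least $a+b$. We fix the leading coefficients of $\xi$ and $\eta$. Give \emph{index} $\ell$ to the coefficients of $t^{a+\ell}$ in $\xi$, of $t^{b+\ell}$ in $\eta$, and of $t^{a+b-1+\ell}$ in $\zeta_j$.

If $a<b$, the next active coordinates are $\xi$, $d\eta/d\xi$, and $d\zeta_j/d\xi$. They are of the same form, with $(a,b)$ replaced by $(a,b-a)$. The case $a>b$ is symmetric. Each step is inverted by integration from $t=0$. In both directions, the new coefficients of index at most $\ell$ are polynomials in the old coefficients of index at most $\ell$.

Starting from $(\alpha,\beta)$, we arrive at $(1,1)$, with
$$
\xi=\kappa t+O(t^2),\qquad \eta=\kappa_*t+O(t^2),\qquad \zeta_j=O(t^2)
$$
for nonzero rational constants $\kappa,\kappa_*$. One more step, retaining $\xi$, gives the point $Q_0$. There $d\eta/d\xi=\kappa_*/\kappa$ and all other coordinates vanish, so its last letter is $R$. The points above $Q_0$ with $\ell$ further letters $R$ are parametrized by the derivatives of $\eta$ and the $\zeta_j$ with respect to $\xi$, of orders $2$ through $\ell+1$.

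Substitutions $t\mapsto t+O(t^2)$ commute with all the steps and respect indices in the same sense. Each class of curves under these substitutions has exactly one member with $x=t^\alpha$, and exactly one with $\xi=\kappa t$. For the latter, the derivatives just mentioned are the coefficients of index at most $\ell$, up to constant factors.
\end{proof}

The proof also shows that a curve whose lift passes through $Q_0$, with $\xi$ of order one, is a reparametrized normal curve. For $\mu\ge\alpha+\beta$, write $\gamma[\mu]$ for the point of the lift of $\gamma$ at level $k_0+\mu-\alpha-\beta$. It carries the same information as the vector (\ref{normal}) modulo $t^{\mu+1}$. For $\mu>\alpha+\beta$, let $\delta(\mu)$ be the jump at this level.

\begin{lemma}\label{baseorbit}
The fine stratum of $Q_0$ is a single orbit.
\end{lemma}

\begin{proof}
Let $P$ lie in this stratum. The chart of $Q_0$ retains $x$ at the first step and $y'$ at the second, and it never retains a coordinate derived from a $z_j$. Call a coordinate \emph{planar} if it is derived from $x$ and $y$ alone.

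After applying a symmetry, we may assume that $P$ lies over the origin and that its direction at the first step is that of the $x$-axis. Its direction at the second step is vertical, as for $Q_0$. Renumbering $y,z_3,\dots,z_m$, we may assume that $dy'\ne0$ there.

At each later step, each of the two hyperplanes $d\xi=0$ and $d\eta=0$ in the fiber is cut out by one of the loci $I_j[n]$. So the code word says whether $P$ lies on them. By induction $P$ lies in the chart of $Q_0$, and all its planar coordinates vanish except the last, which is nonzero. Scalings of $x$ and $y$ multiply this coordinate by a primitive character, so we can give it the same value as at $Q_0$.

If $m=2$, we now have $P=Q_0$. If $m\ge3$, multiply all the $z_j$ by $\lambda$ and let $\lambda\to0$. Then $P$ tends to $Q_0$, and (\ref{principle}) applies.
\end{proof}

Let $\theta$ be an infinitesimal symmetry vanishing at the origin of the starting level. Along a normal curve put
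$$
\nu(\theta)=\bigl(x(\theta y-y'\,\theta x),\;t(\theta z_3-z_3'\,\theta x),\;\dots,\;t(\theta z_m-z_m'\,\theta x)\bigr).
$$
This is the variation of the vector (\ref{normal}) when $x$ is held fixed. The \emph{order} of a vector of power series is the least order of its entries. Its \emph{leading term} is the coefficient vector in that order.

\begin{lemma}\label{jumps}
The jump $\delta(\mu)$ is the dimension of the space spanned by the leading terms of all those $\nu(\theta)$ that have order $\mu$. If $m=2$, then $\delta(\mu)=1$ exactly when $\mu$ is the order along $\gamma$ of some function of $x,y,z$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ vanishes at $Q_0$. Then its flow carries $\gamma$ to reparametrized normal curves, so $\nu(\theta)$ has order greater than $\alpha+\beta$.

Conversely, suppose that $\nu(\theta)$ has order greater than $\alpha+\beta$. Since $\theta x$ has order at least $\alpha$, the variation $\theta\circ\gamma$ is the sum of an infinitesimal reparametrization fixing $t=0$ and a variation among normal curves. So $\theta$ vanishes at $Q_0$. Moreover, in the coordinates of Lemma \ref{coordinates}, its value at $\gamma[\mu]$ is $\nu(\theta)$ modulo $t^{\mu+1}$. The first assertion follows.

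If $m=2$, the infinitesimal symmetries are the contact fields
$$
\theta=-h_y\,\partial_x+(h_x+yh_z)\,\partial_y+(h-yh_y)\,\partial_z,
$$
where $h$ is any function. Here $\nu(\theta)=xh'=\alpha^{-1}Dh$. If $h$ has order greater than $\alpha+\beta$ along $\gamma$, then it contains none of the monomials $1,x,y$, and so $\theta$ vanishes at the origin.
\end{proof}

To compute jumps we will sort a spanning set into groups. Consider disjoint intervals of integers $W_1<W_2<\cdots$, called \emph{windows}. Consider also finite lists $\cL_1,\cL_2,\dots$ of vectors of power series, where the members of $\cL_i$ have order at least $\min W_i$. We say that $\cL_i$ \emph{fits} if every nontrivial linear combination of its members has order in $W_i$.

\begin{lemma}\label{windows}
Suppose that $\cL_1,\dots,\cL_{i-1}$ fit. In each order belonging to $W_i$, the combinations of all the lists have the same leading terms as the combinations of $\cL_i$ alone. The dimensions of these spaces of leading terms add up to at most $|\cL_i|$, with equality if and only if $\cL_i$ fits.
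\end{lemma}

\begin{proof}
A combination that involves an earlier list has its order in an earlier window. The later lists have no terms in $W_i$. The sum of the dimensions is the rank of $\cL_i$ modulo terms beyond $W_i$.
\end{proof}

%%%%%%%%%%%%
\section{Pad\'e tables} \label{pade}

Let $f=1+f_1u+f_2u^2+\cdots$ be a power series. For $p,q\ge0$, let $V_{p,q}(f)$ be the list
$$
1,\;u,\;\dots,\;u^{p-1},\qquad f,\;uf,\;\dots,\;u^{q-1}f .
$$
The pair $(p,q)$ is \emph{normal} if these series are linearly independent modulo $u^{p+q}$. Equivalently, their combinations attain all the orders $0,\dots,p+q-1$. Equivalently again, the Toeplitz determinant
$$
T_{p,q}=\det(f_{p+i-j})_{1\le i,j\le q}
$$
is nonzero. Pairs with $pq=0$ are always normal. The pair $(p,q)$ is normal for $f$ if and only if $(q,p)$ is normal for $1/f$. In particular, $(\ell,1)$ and $(1,\ell)$ test the coefficients of $u^\ell$ in $f$ and in $1/f$.

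Given $n$, the \emph{pattern} of $f$ is the set of abnormal pairs with $p+q\le n$. It depends only on $(f_1,\dots,f_{n-1})\in\AAA^{n-1}$.

\begin{lemma}\label{blocks}
Suppose that the pattern has no pair with $p+q\ge n-1$. Then for $p+q\le n$, the combinations of $V_{p,q}(f)$ attain $p+q$ distinct orders. These are all less than $n$, and they are determined by the pattern.
\end{lemma}

\begin{proof}
This is clear for a normal pair. Write an abnormal pair as $(p_0+j,q_0+j)$, where $(p_0,q_0)$ is normal and $j\ge1$ is minimal. Put $e=p_0+q_0$, and let $V_i$ be the span of $V_{p_0+i,q_0+i}(f)$.

The space $V_i$ contains $V_0,uV_0,\dots,u^iV_0$ and $1,\dots,u^{i-1}$, so it attains the orders $0,\dots,e+i-1$. Some nontrivial combination $F$ of the $e+2$ series spanning $V_1$ has order $e+g$, where $1\le g\le\infty$. Then $V_i$ also contains $F,uF,\dots,u^{i-1}F$. Hence $(p_0+i,q_0+i)$ is abnormal for $0<i<g$ and normal for $i=g$.

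By hypothesis there is a later normal pair on this diagonal with sum at most $n$. So $j<g$ and $e+2g\le n$, and the pattern determines $g$. The orders attained by $V_j$ are $0,\dots,e+j-1$ and $e+g,\dots,e+g+j-1$.
\end{proof}

We next put the equations of $X$ into bilinear form.

\begin{lemma}\label{bilinear}
Every affine variety $X$ defined over $\QQ$ has a model $\mathcal R$ of the following kind. Its points are the pairs of matrices $K=(K_{\rho\kappa})$ and $B=(B_{\kappa\sigma})$ such that certain entries are zero, all other entries are nonzero, and $(KB)_{\rho\sigma}=0$ for all $(\rho,\sigma)$ in a certain set $\cT$. Rescaling a row of $K$ or a column of $B$ preserves the fibers over $X$.
\end{lemma}

\begin{proof}
Write each coordinate of $X$ as the difference of two new nonzero variables. This gives a model of $X$ inside a torus. Each equation can be written as an equality between two nonempty sums of monomials with coefficient $1$. Introduce further variables for partial products and for copies. The model is then cut out in a torus with coordinates $w_1,\dots,w_d$ by equations of three kinds:
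$$
w_a=w_b,\qquad w_aw_b=w_c,\qquad \sum_{\kappa\in S}w_\kappa=\sum_{\kappa\in S'}w_\kappa .
$$
Here $S$ and $S'$ are nonempty, and the indices within each equation are distinct. In the first kind we also allow $w_0=1$.

Let $\kappa$ run from $0$ to $d$. Begin with two columns $B^0,B^1$ having no zero entries, and let $w_\kappa$ be the ratio $B^1_\kappa/B^0_\kappa$, scaled so that $w_0=1$. To make two columns proportional on a pair of indices, we add a row supported on that pair and require it to be orthogonal to both columns. Now treat the equations one at a time.
\begin{enumerate}
\item For the first kind, make $B^0$ and $B^1$ proportional on $\{a,b\}$.
\item For the second kind, add a column with support $\{0,a,b,c\}$. Make it proportional to $B^0$ on $\{0,b\}$ and on $\{a,c\}$, and proportional to $B^1$ on $\{0,a\}$ and on $\{b,c\}$.
\item For the third kind, add a row with support $S\cup S'$, orthogonal to $B^1$. For each $\kappa\in S$ and $\kappa'\in S'$, add a column with support $\{\kappa,\kappa'\}$ that is orthogonal to this row and proportional to $B^0$ on its support.
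\end{enumerate}
In each case the new conditions can be met exactly when the equation holds, and each new row or column is then determined up to a nonzero factor. So $\mathcal R$ is the product of our model with a torus.
\end{proof}

\begin{theorem}\label{padetheorem}
For every affine variety $X$ defined over $\QQ$, there are an integer $n\geq 3$ and subvarieties $Z^\circ\subset Z\subset\AAA^{n-1}$ with these properties.
\begin{enumerate}
\item The variety $Z$ is a model of $X$. It is defined by requiring certain pairs with $p+q\le n-1$ to be normal, and certain others to be abnormal.
\item The subset $Z^\circ$ is open in $Z$ and meets every fiber over $X$.
\item The subset $Z^\circ$ consists of all $f$ with a certain pattern, and this pattern has no pair with $p+q\ge n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mathcal R$ from Lemma \ref{bilinear}. Choose distinct powers $e_\kappa,r_\rho,s_\sigma$ of $5$, the $e_\kappa$ being the smallest. Let $N$ be a multiple of $14$, to be taken large, and put $n=3N$. We place the nonzero entries of $K$ and $B$ among the coefficients of $f$, at the \emph{marked} positions
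$$
N+6+14(r_\rho+e_\kappa)\ \text{ for }K_{\rho\kappa},
\qquad
N+6+14(s_\sigma-e_\kappa)\ \text{ for }B_{\kappa\sigma}.
$$
For $(\rho,\sigma)\in\cT$, call $L_{\rho\sigma}=2N+12+14(r_\rho+s_\sigma)$ a \emph{tested} position. Expansions in base $5$ with digits between $-2$ and $2$ are unique. So the marked positions are distinct, and two of them add up to $L_{\rho\sigma}$ exactly when they belong to $K_{\rho\kappa}$ and $B_{\kappa\sigma}$ for the same $\kappa$. Take $N$ so large that the marked positions are less than $3N/2$ and the tested ones are less than $5N/2$.

Call a position $\ell$ \emph{free} in either of two cases:
\begin{itemize}
\item $N\le\ell<3N/2$ and $\ell\equiv0,1,3\pmod 7$;
\item $3N/2\le\ell<n$ and $\ell$ is not tested.
\end{itemize}
Marked positions are $6$ modulo $7$ and tested positions are $5$ modulo $7$. Thus every $\ell\equiv0,1,3$ with $N\le \ell<n$ is free. Let $Z$ be the set of all $f$ whose marked coefficients form a point of $\mathcal R$, whose free coefficients are arbitrary, and whose other coefficients $f_1,f_2,\dots$ vanish. It is the product of $\mathcal R$ with an affine space.

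Suppose that $f$ vanishes at the required positions, and write $f=1+w$. Then $1/f\equiv1-w+w^2$ modulo $u^n$. Consider the coefficient of $w^2$ at a tested position. It is a sum of products $f_\ell f_{\ell'}$ with $N\le\ell,\ell'<3N/2$, where the residues of $\ell,\ell'$ modulo $7$ are $\{0,5\}$, $\{1,4\}$, $\{3,2\}$, or $\{6,6\}$. The first three cases contribute nothing. So the coefficient of $1/f$ at $L_{\rho\sigma}$ is $2(KB)_{\rho\sigma}$, and this proves (1). It also shows that $f\mapsto1/f$ maps $Z$ to itself. This involution changes the signs of $K$ and $B$, so it preserves the fibers over $X$.

We claim that each $T_{p,q}$ with $p+q\le n$ either vanishes identically on $Z$, or vanishes identically on no fiber. We also claim that the second alternative holds when $p+q\ge n-1$. Granting this, let $Z^\circ$ be the subset of $Z$ on which all determinants of the second type are nonzero. The fibers are irreducible, so (2) holds. By (1), every $f$ with the resulting pattern lies in $Z$, so (3) holds.

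By the involution, it suffices to prove the claims for $p\ge q\geq 1$. Then the entries of $T_{p,q}$ all have positive index. If $p<N$, the entries on and above the diagonal vanish, and $T_{p,q}=0$ on $Z$. So assume $p\ge N$.

Suppose first that $q\le6$. Marked positions are at least $14$ apart, so $T_{p,q}$ involves at most one of them. The corresponding coefficient is nonconstant on each fiber, since we can rescale its row or column. Hence the marked and free coefficients occurring in $T_{p,q}$ are algebraically independent on each fiber, and the first claim follows. If $p+q\ge n-1$, then $p$ is free, and $T_{p,q}$ contains the monomial $f_p^q$.

Suppose now that $q\ge7$. We show that $T_{p,q}$ is still a nonzero polynomial after the marked coefficients are set to zero. This polynomial is the part of $T_{p,q}$ of degree $q$ in the free coefficients, so $T_{p,q}$ will then vanish identically on no fiber. There are three cases.

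If $p$ is free, we again have the monomial $f_p^q$. This covers $p=N$ and $p=N+1$.

If $p=N+2$, set $f_N=f_{N+3}=1$ and $f_{N+1}=-1$, and set the other coefficients to zero. Expanding the determinant gives $T_{p,q}=T_{p,q-2}+T_{p,q-3}$, with initial values $1,0,1$ for $q=0,1,2$. So $T_{p,q}>0$.

Finally let $p\ge N+3$, with $p$ not free. Every residue modulo $7$ is a difference of two elements of $\{0,1,3\}$. So there is an $i\ge N$, with $0<p-i\le6$, such that $i$ and $i+q$ are both congruent to elements of this set. Both positions are free. If we keep only $f_i$ and $f_{i+q}$, the matrix is a weighted cyclic permutation matrix, with determinant $\pm f_i^{\,q-p+i}f_{i+q}^{\,p-i}$.
\end{proof}

%%%%%%%%%%%%
\section{Proof of the main theorem for Goursat flags} \label{goursat}

Here $m=2$. Take $n$, $Z$, and $Z^\circ$ from Theorem \ref{padetheorem}, and put
$$
A=3n+2,\qquad \alpha=An-1,\qquad \beta=A(n+1)-1.
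$$
Then $\alpha<\beta<2\alpha$ and $n\beta-(n+1)\alpha=1$. We will take $Q=Q_0$.

We first attach a power series to a normal curve. Write $y=t^\beta(1+\varphi)$, where $\varphi=\sum c_\ell t^\ell$. Put
$$
v=z-\frac{\alpha}{\alpha+\beta}\,xy,\qquad u=\frac{v}{xy},\qquad Y=\frac{y^n}{x^{n+1}}.
$$
From $z=\int y\,dx$ we find
$$
u=-\frac{1}{1+\varphi}\sum_{\ell\ge1}\frac{\alpha\ell\,c_\ell\,t^\ell}{(\alpha+\beta)(\alpha+\beta+\ell)},
\qquad Y=t(1+\varphi)^n .
$$
Apart from $v$, the only monomials in $x,y,v$ of order at most $\alpha+\beta+1$ are $1,x,y,x^2,xy$, and their orders are distinct. So by Lemma \ref{jumps}, $\delta(\alpha+\beta+1)=1$ if and only if $c_1\ne0$.

Assume that $c_1\ne0$. Then $u$ is a local parameter, and we can write
$$
Y=\lambda\,u\,f(u),\qquad \lambda\ne0,\quad f(0)=1 .
$$
The coefficient $f_\ell$ is a nonzero rational multiple of $c_1^{-\ell-1}c_{\ell+1}$, plus a polynomial in $c_1^{\pm1},c_2,\dots,c_\ell$. Therefore
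\begin{equation}\label{triangular}
(c_1,\dots,c_n)\mapsto(c_1,f_1,\dots,f_{n-1})
\end{equation}
is an automorphism of $\GG_m\times\AAA^{n-1}$.

Along the curve, the monomials in $x,y,v$ are the series
$$
x^Iy^Ju^k,\qquad 0\le k\le\min(I,J).
$$
Give such a series the \emph{weight} $w=In+J(n+1)$. Its order is $Aw-(I+J)+k$. Let $\cL_w$ be the list of those of weight $w$, and put
$$
w^*=(2n-1)(n+1),\qquad \mu^*=Aw^*+n .
$$
For $w\le w^*$ we use the window $W_w=[Aw-2n-1,\;Aw+n]$. These windows are disjoint. Since $I+J\le w/n$, the members of $\cL_w$ have order in $W_w$, and monomials of weight greater than $w^*$ have order greater than $\mu^*$.

Since $w^*<2n(n+1)$, each weight $w\le w^*$ comes from at most two pairs of exponents. If it comes from only one, then the members of $\cL_w$ have distinct orders that do not depend on the curve, and $\cL_w$ fits.

If it comes from two, they have the form $(I+n+1,J)$ and $(I,J+n)$. The condition $w\le w^*$ then says that $I+J\le n-1$. In this case $\cL_w$ is $x^{I+n+1}y^J$ times the list
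$$
1,\;u,\;\dots,\;u^J,\qquad Y,\;uY,\;\dots,\;u^IY .
$$
Up to nonzero constants, this list consists of $1$ together with $u\,V_{J,I+1}(f)$. Every pair $(p,q)=(J,I+1)$ with $q\ge1$ and $p+q\le n$ arises in this way, and the corresponding windows lie above $\alpha+\beta$.

Suppose that $f\in Z^\circ$. By Lemma \ref{blocks} every $\cL_w$ fits, and the orders it attains are determined by the pattern. By Lemmas \ref{jumps} and \ref{windows}, the jumps $\delta(\mu)$ for $\mu\le\mu^*$ are the same for all such curves. So the points $\gamma[\mu^*]$ lie in a single fine stratum $\Sigma$. By Lemma \ref{baseorbit}, $\Sigma$ projects onto the orbit of $Q_0$.

Conversely, a point of $\Sigma$ over $Q_0$ is $\gamma[\mu^*]$ for some normal curve, by Lemma \ref{coordinates}. Its first jump shows that $c_1\ne0$. In each window belonging to two pairs of exponents, its jumps add up to $|\cL_w|$. By Lemma \ref{windows} and induction on $w$, every $\cL_w$ fits, and the jumps in $W_w$ tell us which orders it attains. In particular they tell us which pairs are normal for $f$. Hence $f\in Z^\circ$.

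By Lemma \ref{coordinates} and (\ref{triangular}), the part of $\Sigma$ over $Q_0$ is isomorphic to the product of $\GG_m\times Z^\circ$ with an affine space. This is a model of $X$. \qed

%%%%%%%%%%%%
\section{Proof of the main theorem in higher dimensions} \label{higher}

Now let $m\ge3$, and write $z=z_3$. We will perturb a monomial curve, and the Pad\'e table will come from the multiples of its Euler field. Take $n$, $Z$, and $Z^\circ$ from Theorem \ref{padetheorem}, and put
$$
A=n+2,\qquad \alpha=(3n+3)A-1,\qquad \beta=\alpha+A .
$$
For integers $I,J$, write
$$
\langle I,J\rangle=I\alpha+J\beta=(I+J)\alpha+JA .
$$
Let $\gamma_0$ be the normal curve $(t^\alpha,t^\beta,t^{\alpha+\beta+1},0,\dots,0)$, and put
$$
s=\langle-n,n+3\rangle+1,\qquad \mu^*=(2n+2)\alpha-1,\qquad Q=\gamma_0[s-1].
$$

\subsection*{The fine stratum of $Q$ is one orbit}
Take a point of this stratum. By Lemmas \ref{baseorbit} and \ref{coordinates}, we may assume that it is $\gamma[s-1]$ for a normal curve $\gamma$.

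Rescaling $x,y,z_j$ with weights $\alpha,\beta,\alpha+\beta+1$, and rescaling $t$ to compensate, multiplies the first entry of $c_\ell$ by $\lambda^\ell$ and the other entries by $\lambda^{\ell-2}$. We may also rescale the $z_j$ separately. Thus $c_1$ can be contracted to zero. Applying (\ref{principle}) at level $k_0+1$, we may assume that $c_1=0$.

If some $z_j$ has order $\alpha+\beta+1$, a linear change of the $z_j$ makes the last $m-2$ entries of $c_2$ equal to $(1,0,\dots,0)$. Then $\gamma$ tends to $\gamma_0$ as $\lambda\to0$, and (\ref{principle}) shows that our point is in the orbit of $Q$.

It remains to exclude the possibility that all $z_j$ have higher order. For $\gamma_0$ we have $\delta(\alpha+\beta+2)\ge1$, because of the field $z\partial_z$. We also have $\delta(2\alpha+\beta+1)=m-1$, because of the fields $z\partial_y$ and $x^2y\partial_{z_j}$. Both orders are less than $s$.

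If $c_2=0$, then $\gamma[\alpha+\beta+2]$ is a point of the lift of $(t^\alpha,t^\beta,0,\dots,0)$. For this curve $\delta(\alpha+\beta+2)=0$, a contradiction. Otherwise the first entry of $c_2$ is nonzero. Modulo $t^{2\alpha+\beta+2}$, the first entry of every $\nu(\theta)$ is then a combination of
$$
x^2,\quad xy,\quad x(Dy-\beta y),\quad y\,Dy,\quad x^3,\quad x^2y .
$$
These have the distinct orders $2\alpha$, $\alpha+\beta$, $\alpha+\beta+2$, $2\beta$, $3\alpha$, and $2\alpha+\beta$. Hence $\delta(2\alpha+\beta+1)\le m-2$, again a contradiction.

\subsection*{The windows}
Let $\gamma$ be a normal curve with $\gamma[s-1]=Q$. For the moment assume that $z_j=0$ for all $j\ge4$.

Say that the monomial $x^iy^jz^k$ has \emph{type} $(I,J)=(i+k,j+k)$. Its order along $\gamma$ is $\langle I,J\rangle+k$. For $I,J\geq 0$ there is one monomial of this type for each $k$ with $0\le k\le\min(I,J)$. We use the windows
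$$
W_{I,J}=[\langle I,J\rangle,\;\langle I,J\rangle+n+1],
\qquad 0\le I+J\le2n+1,\quad 0\le J\le3n+1 .
$$
They are disjoint and lie below $\mu^*$. Monomials with $I+J\ge2n+2$ have order greater than $\mu^*$. In particular, distinct monomials of order at most $\mu^*$ have distinct orders.

Let $E=\alpha x\partial_x+\beta y\partial_y+(\alpha+\beta+1)z\partial_z$. Then
\begin{align*}
\nu(E)&=\bigl(x(\beta y-Dy),\;t((\alpha+\beta+1)z-Dz),\;0,\dots,0\bigr)\\
&=t^s(g_1,g_2,0,\dots,0)
\end{align*}
for power series $g_1,g_2$. Their coefficients are nonzero rational multiples of the first two entries of the $c_\ell$ with $\ell\ge s-\alpha-\beta$. So we may use them as coordinates.

Fields whose coefficients lie in the ideal $(z_4,\dots,z_m)$ have $\nu=0$. Modulo these, the fields vanishing at the origin are spanned by the following. Here $h$ is a monomial in $x,y,z$, which is nonconstant except possibly in (d).
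\begin{enumerate}
\item[(a)] $h\partial_y$, for which $\nu=(xh,0,\dots,0)$.
\item[(b)] $h\partial_x$, where $x$ does not divide $h$. The first entry of $\nu$ has the order of $yh$, and the other entries have higher order.
\item[(c)] $h\partial_{z_j}$ with $j\geq 3$. The only nonzero entry of $\nu$ is $th$, in the place belonging to $z_j$.
\item[(d)] $hE$, for which $\nu=h\,t^s(g_1,g_2,0,\dots,0)$.
\end{enumerate}
In cases (a), (b), and (c), assign $\nu$ to the window indexed by the type of $xh$, $yh$, and $h$ respectively. In case (d), if $h$ has type $(I,J)$, assign $\nu$ to $W_{I-n,J+n+3}$. A vector that is assigned to none of our windows has order greater than $\mu^*$.

Along $\gamma$, each monomial agrees with its initial term up to a factor $1+O(t^{s-\alpha-\beta-2})$. This factor has no effect inside a window. The vectors (a) and (b) have distinct orders, and their leading terms are multiples of $(1,0,\dots,0)$. The vectors (c) with $j\ge4$ lie in places that no other vector uses. The remaining vectors assigned to $W_{I,J}$ lie in the first two places. After division by $t^{\langle I,J\rangle+1}$, they become
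\begin{equation}\label{vectorpade}
(0,t^i)\quad(0\le i<p),\qquad\qquad t^i(g_1,g_2)\quad(0\le i<q)
\end{equation}
for certain $p$ and $q$.

If $q=0$, the list fits. If $q\ge1$, then $J\ge n+3$ and $I\geq -n$, the window lies above $\alpha+\beta$, and there are two possibilities. If $I<0$, then $p=0$ and $q\le n$. If $I\ge0$, then $p=I+1$ and $q=J-n-2$, so that $p+q\le n$. Every pair with $p,q\ge1$ and $p+q\le n$ occurs.

\subsection*{The fine stratum}
Let $\widetilde Z$ be the set of points $\gamma[\mu^*]$, for curves as above, such that
$$
g_1\equiv0\pmod{t^{n-1}},\qquad g_2(0)\ne0,\qquad f:=g_2/g_2(0)\in Z .
$$
It is the product of $Z\times\GG_m$ with an affine space. Let $\widetilde Z^\circ$ be the open subset where $f\in Z^\circ$.

Consider a point of $\widetilde Z^\circ$ and a window with $q\ge1$. By Lemma \ref{blocks}, the combinations of (\ref{vectorpade}) attain $p+q$ distinct orders less than $n$, which are determined by the pattern. Their leading terms have nonzero second entry. So these are independent of the leading terms of the other vectors in the list. Thus every list fits, and $\widetilde Z^\circ$ lies in a single fine stratum $\Sigma$. We have shown that $\Sigma$ projects onto the orbit of $Q$.

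We record one property of the jumps on $\Sigma$. Let $\varepsilon(\mu)$ be $1$ if a vector (a) or (b) has order $\mu$, and $0$ otherwise. Then
\begin{equation}\label{gapbound}
\delta(\mu)\le\varepsilon(\mu)+1\quad\text{if $\mu-1$ is not the order of a monomial in $x,y,z$.}
\end{equation}

Now let $\gamma[\mu^*]$ be an arbitrary point of $\Sigma$ over $Q$. For each $j\ge4$, subtract monomials in $x,y,z$ from $z_j$ so as to raise its order as far as possible. These changes of coordinates fix $Q$. Suppose that afterwards some $tz_j$, with $j\geq 4$, has order $\mu\le\mu^*$. Then $\mu-1$ is not the order of a monomial. The fields $z_j\partial_{z_i}$, for $3\le i\le m$, give $m-2\ge2$ independent leading terms of order $\mu$. The fields (a) and (b) give $\varepsilon(\mu)$ more. This contradicts (\ref{gapbound}). We may therefore assume that $z_j=0$ for all $j\ge4$.

By Lemma \ref{windows} and induction on the windows, every list fits, and the jumps in each window come from its own list. Since $\delta(s)=1$, the window containing $\nu(E)$ shows that $(g_1(0),g_2(0))\ne(0,0)$.

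Next take the window with $(p,q)=(1,n-1)$. Here $I=0$, so there is no vector (a), and the only vector (b) has order below those of (\ref{vectorpade}). The pair $(1,n-1)$ is normal on $Z^\circ$. Therefore the combinations of (\ref{vectorpade}) have just one independent leading term in each of the orders $0,\dots,n-1$.

If $g_1(0)\ne0$, then $(0,1)$ and $(g_1,g_2)$ would give two in order $0$. So $g_1(0)=0$ and $g_2(0)\ne0$. Choose a polynomial $F$ of degree at most $n-2$ with $Fg_2\equiv1$ modulo $t^{n-1}$. If $g_1$ had order $r\le n-2$, then
$$
F\cdot(g_1,g_2)-(0,1)\qquad\text{and}\qquad t^r(g_1,g_2)
$$
would give two independent leading terms in order $r$. Hence $g_1\equiv0$ modulo $t^{n-1}$.

Modulo $t^{n-1}$, the vectors (\ref{vectorpade}) now lie in the second place, where they form the list $V_{p,q}(f)$ up to constants. So the jumps tell us which orders up to $n-2$ this list attains. Thus they tell us which pairs with $p+q\le n-1$ are normal for $f$. By Theorem \ref{padetheorem}(1), $f\in Z$.

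Let $\Sigma_0$ be the set of points of $\Sigma$ over $Q$ that come from curves with $z_4=\dots=z_m=0$. We have proved that
$$
\widetilde Z^\circ\subset\Sigma_0\subset\widetilde Z .
$$
Each $d_i$ is lower semicontinuous and is constant on the dense subset $\widetilde Z^\circ$. So this constant is its maximum on $\widetilde Z$, and $\Sigma_0$ is open in $\widetilde Z$. It meets every fiber over $X$, so it is a model of $X$.

Finally, the whole of $\Sigma$ over $Q$ is obtained from $\Sigma_0$ by setting each $z_j$, for $j\ge4$, equal to an arbitrary combination of the monomials in $x,y,z$ whose orders lie between $s-1$ and $\mu^*-1$. These orders are distinct, so the result is the product of $\Sigma_0$ with an affine space. This is again a model of $X$. \qed

%%%%%%%%%%%%
\section{Moduli of Goursat germs} \label{moduli}

We return to $m=2$ and to the stratum $\Sigma$ of Section \ref{goursat}. When $\Sigma$ is irreducible, its \emph{moduli space} is the variety, defined up to birational equivalence, whose function field consists of the invariant rational functions on $\Sigma$. It parametrizes the general Goursat germs in the stratum.

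\begin{corollary}\label{birational}
Every variety that is defined over $\QQ$ and irreducible over $\CC$ is stably birational to the moduli space of a fine stratum of Goursat germs.
\end{corollary}

\begin{proof}
We may assume that the variety $X$ is affine. Let $\Sigma_Q$ be the part of $\Sigma$ over $Q=Q_0$, and let $H$ be the isotropy group of $Q$ in the group of jets of contact transformations. The invariant rational functions on $\Sigma$ form the field $\CC(\Sigma_Q)^H$.

An element of $H$ carries normal curves to reparametrized normal curves. Comparing orders and leading coefficients, and using the contact condition, we see that its linear part is triangular in $x,y,z$, with diagonal $(\lambda^\alpha,\lambda^\beta,\lambda^{\alpha+\beta})$ for some $\lambda$. The scalings with these factors belong to $H$. So $H$ is an extension of $\GG_m$ by a unipotent group, and is therefore connected and solvable.

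When a connected solvable linear algebraic group acts on an irreducible complex variety, the function field is purely transcendental over the field of invariants. This follows from Rosenlicht's cross-section theorem; see \cite{Popov}. Thus $\CC(\Sigma_Q)$ is purely transcendental over $\CC(\Sigma_Q)^H$. It is also purely transcendental over $\CC(X)$, since $\Sigma_Q$ is a model of $X$.
\end{proof}

For instance, taking $X$ to be a curve of positive genus gives a moduli space that is not unirational. This contrasts with the generic components found in \cite{AN}.

\begin{corollary}\label{fields}
For every subfield $\Bbbk$ of $\CC$, the stratum $\Sigma$ has a point with coordinates in $\Bbbk$ if and only if $X$ does.
\end{corollary}

\begin{proof}
The symmetries used in Lemma \ref{baseorbit} can be chosen over $\Bbbk$. Indeed, the contact transformations defined over $\Bbbk$ act transitively on the $\Bbbk$-points of $M(2)$, and a primitive character is surjective on $\Bbbk$-points. So $\Sigma$ has a $\Bbbk$-point if and only if $\Sigma_Q$ does. Since $\Bbbk$ is infinite, a model of $X$ has a $\Bbbk$-point over each $\Bbbk$-point of $X$.
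\end{proof}

At a real point of the tower, the real and complex orbits have the same dimension. Taking $X$ to be defined by $x^2+1=0$, we obtain a code word and a distribution of moduli among the levels that is realized by a holomorphic Goursat germ but by no real one. More generally, since our construction is effective, any procedure that decides which distributions of moduli occur over $\Bbbk$ also decides which systems of polynomial equations with rational coefficients can be solved in $\Bbbk$.

\end{document}
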